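\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\fsf}{\mathsf{f}}
\newcommand{\tail}{\bar{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Capacity of Wireless Multihop Caching Networks Within a Constant Factor for Every Popularity Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a device-to-device (D2D) network of $n$ randomly placed nodes under the protocol model. Each node has a cache of size $M$ and requests one of $m$ files at random. Jeon, Hong, Ji, Caire, and Molisch found the per-node capacity up to a factor $n^{o(1)}$ when the popularity distribution is heavy-tailed. We determine it up to a constant factor for every popularity distribution, library size, and cache size. The converse is information theoretic: it covers coded placement, network coding, and multicasting. It is matched by a decentralized placement, even when the caches can barely hold the library. For heavy-tailed distributions the capacity is $\Theta(\max\{M/m,\sqrt{M/(m\log n)}\})$. For Zipf distributions we obtain the exact order at every exponent. For example, with bounded caches it is $1/\log^2 n$ at exponent $3/2$ and $\log\log n/\log n$ above $3/2$. The main tool is a cut-set bound that adds up over all spatial scales without loss. We also show that, given a logarithmic margin of memory, decentralized caching of entire files with unicast routing is optimal within a constant factor whenever the capacity is $O(1/\log n)$, and within a logarithmic factor otherwise. This answers a question of Jeon \emph{et al.}
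\end{abstract}

\section{Introduction}

A large share of wireless traffic consists of requests for a comparatively small set of videos. If user devices store parts of this content in advance, a request can be served by nearby devices instead of a base station. The throughput then depends on how far the content has to travel. That distance is governed by the library size, the cache size, and the way in which requests concentrate on popular files.

When all files are about equally popular, they travel about the same distance, and a single length scale describes the network. A skewed popularity distribution is different. Popular files are found next door, rare files come from far away, and all of them compete for the same memory and the same links. A code could mix files of different popularity, in the caches or on the air, so that one bit serves several scales at once. To find the capacity, one has to determine how much such mixing can gain.

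\subsection{Related Work}

\subsubsection{Conventional ad-hoc networks}
Gupta and Kumar \cite{GK} introduced the protocol model. For $n$ random nodes with a common transmission range and random source--destination pairs, they obtained the per-node throughput $\Theta(1/\sqrt{n\log n})$. The logarithm comes from the range needed for connectivity. In physical models it can be removed by using links of different lengths \cite{FDTT}, and hierarchical cooperation can give much larger gains \cite{OLT}. The present paper keeps the protocol model with a common range.

\subsubsection{Caching networks}
For a single shared link, Maddah-Ali and Niesen \cite{MN1,MN2} showed that caching creates opportunities for coded multicasting. Order-optimal rates for that link are known for Zipf popularity \cite{JTLC}, arbitrary popularity \cite{ZLW}, and multi-level popularity \cite{HKD}. Single-hop D2D networks were treated in \cite{JCM1,JCM2}.

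Our starting point is the multihop model of Jeon, Hong, Ji, Caire, and Molisch \cite{Jeon}. For $m\le nM$, they achieved the throughput $\sqrt{M/m}$ up to a factor $n^{o(1)}$. For heavy-tailed popularity they proved a converse of the same accuracy, by measuring the area occupied by each source--destination path. According to \cite{LJM}, the bounds in the journal version still differ by a factor $\log n$. Jeon \emph{et al.}\ also gave a better scheme for large Zipf exponents. They left open the capacity for general Zipf exponents, and whether decentralized caching attains it.

Several works address skewed popularity in related models. Gitzenis, Paschos, and Tassiulas \cite{GPT} optimized replication and unicast routing on a grid. Their replication densities are proportional to the $2/3$ power of the popularity, and their scaling laws change at the Zipf exponents $1$ and $3/2$. Related laws appear in \cite{QC} and, with maximum distance separable (MDS) coded caches, in \cite{LL}. Lee, Ji, and Molisch \cite{LJM} obtained constant-gap results for uncoded schemes under a physical model, with Mandelbrot--Zipf popularity and a small fraction of users in outage. Liu, Lau, and Caire \cite{LLC} found the scaling law for all Zipf exponents in extended grid networks under a physical model, with the messages for different users delivered as independent messages. They list the case of general popularity under the protocol model as unknown \cite[Table~I]{LLC}. Niesen, Shah, and Wornell \cite{NSW} studied delivery from a given placement.

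\subsection{Contributions}
We give one formula for the capacity of the network of \cite{Jeon}. It is accurate within a constant factor that does not depend on the popularity distribution or on $n$, $m$, and $M$. It holds under the connectivity requirement on the range used in \cite{Jeon}. Apart from one corner of the parameter space, which contains none of the heavy-tailed or Zipf laws below, it holds without that requirement.

The main new ingredient is the converse. A bound obtained by counting hops need not survive coding; indeed, a recent preprint \cite{ZLL} reports that coding can beat routing even for multiple unicasts in undirected networks. An ordinary cut-set bound does survive coding, but it sees only one scale. We prove that the cut-set bounds of all scales can be added while each transmitted bit is charged only once (Lemma~\ref{lem:cut}). The companion statement for cached bits (Lemma~\ref{lem:memory}) follows the layer-by-layer argument of multilevel diversity coding \cite{RYH}, which was applied to shared-link caching in \cite{HKD}.

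The scheme builds on the replication rule of \cite{GPT}, MDS-coded placement as in \cite{LL}, a popularity threshold as in \cite{JTLC,ZLW}, and the coded multicasting of \cite{MN2,JCM2}. We add a stage that spreads popular files when memory is scarce, and an estimate of the most loaded cell that loses no logarithmic factor.

\subsection{Paper Organization}
Section~\ref{sec:PF} defines the model and Section~\ref{sec:main} states the results. Achievability is proved in Section~\ref{sec:ach} and the converse in Section~\ref{sec:conv}. Section~\ref{sec:eval} evaluates the formula in the main special cases. Section~\ref{sec:whole} treats caching of entire files, and Section~\ref{sec:conc} concludes.

\section{Problem Formulation}\label{sec:PF}

Logarithms are natural, entropies are in bits, and $x^+=\max\{x,0\}$. An event holds with high probability (whp) if its probability tends to one as $n\to\infty$. The letters $c$ and $C$ denote positive constants that may change from line to line. In the three theorems and their proofs, these constants and the meaning of ``$n$ large'' depend only on the protocol parameter $\Delta$ and, where it appears, on a parameter $\delta$.

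\subsection{Caching in Wireless Multihop D2D Networks}
A set $\Uc$ of $n$ nodes is placed independently and uniformly in the unit square. Time is slotted, and in each slot every active node sends one bit. Node $v$ \emph{hears} an active node $u$ if their distance is at most $r$ and no other active node lies within distance $(1+\Delta)r$ of $v$. The constant $\Delta>0$ is fixed, and the common range $r$ is a design parameter. As in \cite{JCM2}, a transmission is heard by all nodes that meet these conditions.

The files $W_1,\dots,W_m$ are independent uniform strings of $B$ bits. Node $u$ stores a function $Z_u$ of the files, of at most $MB$ bits, where $M>0$. For $A\subseteq\Uc$ we write $Z_A=(Z_u)_{u\in A}$. The caching functions are arbitrary. They may be random and may depend on the node positions, but not on the demands. A placement is \emph{decentralized} if the nodes choose their caching functions by a common random rule, independently of each other and of the positions.

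The demand vector $\fsf=(f_u)_{u\in\Uc}$ has independent entries with distribution $p_1\ge\dots\ge p_m$. For real $x\ge0$, the tail of this distribution is
\[
\tail(x)=\sum_{f>x}p_f .
\]
A delivery protocol specifies the active nodes in each slot, given the positions, the caching functions, and $\fsf$. Each transmitted bit is an arbitrary function of the sender's cache and of the bits it has heard. At the end, node $u$ decodes $W_{f_u}$ from the same information.

\subsection{Achievable Throughput and System Scaling Regime}
A \emph{scheme} consists of a range, together with a placement and a delivery protocol for each $B$ in an unbounded set. Fix the positions, the randomness of the scheme, and $\fsf$. If every node's error probability vanishes as $B\to\infty$, the \emph{delivery time} $\tau_n$ is the limit superior of the number of slots divided by $B$. Otherwise the network is in \emph{outage} and $\tau_n=\infty$. The symmetric per-node throughput, in units of the link rate, is the random variable $T_n=1/\tau_n$.

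\begin{definition}[Capacity scaling]\label{def:cap}
The capacity is $\Theta(\psi_n)$ if some scheme has $T_n\ge c\psi_n$ whp, and every scheme, with any range, has $\min\{T_n,1\}\le C\psi_n$ whp.\hfill$\lozenge$
\end{definition}

The truncation at the link rate matters only when nodes are served mostly from their own caches. It shortens the corollaries and is not used in the theorems.

The theorems allow arbitrary $m$ and $M$. For comparison, recall that \cite{Jeon} takes $m=a_1n^\alpha$ and $M=a_2n^\beta$. Its Regimes I and II have $m>nM$. Regime III has $\alpha-\beta=1$ and $m\le nM$, Regime IV has $0<\alpha-\beta<1$, and Regime V has $\alpha=\beta$.

\section{Main Results}\label{sec:main}

Fix an outage level $\epsilon\in[0,1-1/n]$, which may depend on $n$. Define
\begin{equation}\label{eq:meps}
m_\epsilon=\min\left\{j\in\{1,\dots,m\}:(1-\tail(j))^n\ge1-\epsilon\right\},\qquad S=M-\frac{m_\epsilon}{n}.
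\end{equation}
Thus $m_\epsilon$ is the number of files that the network must retain, and $S$ is the memory left at each node after they have been stored once. For $S\ge0$, let
\begin{equation}\label{eq:Phi}
\Phi(S)=\min_{N,q}\left\{1+\frac{N}{1+S}+\frac{\log n}{\log(e/\tail(N))}+\sqrt{\log n}\sum_{f>N}\frac{p_f}{\sqrt{q_f+p_f+1/n}}\right\}.
\end{equation}
The minimum is over integers $0\le N\le m$ and vectors $q\ge0$ with $\sum_fq_f\le S$. The third term is zero when $\tail(N)=0$. Finally, let
\begin{equation}\label{eq:taustar}
\tau^*=\begin{cases}(1-M/m_\epsilon)^+\,\Phi(S)&\text{if }S\ge0,\\ \infty&\text{if }S<0.\end{cases}
\end{equation}
The first two theorems identify $\tau^*$ as the optimal delivery time at outage level $\epsilon$.

\begin{theorem}\label{thm:ach}
Let $n$ be large, and let $m$, $M$, the popularity distribution, and $\epsilon$ be arbitrary with $S\ge0$. There is a scheme with decentralized placement and $r=\Theta(\sqrt{\log n/n})$ such that
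\[
\PP(\tau_n\le C\tau^*)\ge1-\epsilon-1/n .
\]
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:ach}.
\end{IEEEproof}

\begin{theorem}\label{thm:conv}
Fix $\delta\in(0,1)$. Let $n$ be large, and let $m$, $M$, the popularity distribution, and $\epsilon$ be arbitrary. Every scheme with $r\ge\delta\sqrt{\log n/n}$ satisfies
\[
\PP(\tau_n<c\tau^*)\le1-\epsilon+1/n .
\]
The same holds for every $r>0$ if $S<0$, or $S\ge\delta M$, or $\tail(M)\ge n^{-1+\delta}$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:conv}.
\end{IEEEproof}

The condition on $r$ is the connectivity requirement of \cite{GK,Jeon}. It is needed only when memory is nearly exhausted and almost all requests go to $M$ files. Example~\ref{ex:short} shows that it cannot be dropped there.

The terms of \eqref{eq:Phi} have simple meanings. The $N$ most popular files are multicast locally in time $N/(1+S)$. The third term is the order of the number of remaining requests in the busiest neighborhood. The last term is the relaying load when file $f$ is given the extra memory $q_f$. When memory is not nearly exhausted, $q$ can be eliminated. Put
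\begin{equation}\label{eq:Psi}
\Gamma(N)=\sum_{N<f\le nM}p_f^{2/3},\qquad
\Psi=\min_{0\le N\le m}\left\{1+\frac NM+\frac{\log n}{\log(e/\tail(N))}+\sqrt{\frac{\log n}{M}}\,\Gamma(N)^{3/2}\right\}.
\end{equation}
In the following corollaries, which are proved in Section~\ref{sec:eval}, $M\ge1$ and $\delta\in(0,1)$ is fixed.

\begin{cor}[Arbitrary popularity]\label{cor:gen}
If $m\le(1-\delta)nM$, or more generally if $n\tail((1-\delta)nM)\to0$, then the capacity is $\Theta(1/\Psi)$.
\end{cor}

\begin{cor}[Heavy tails]\label{cor:heavy}
If $M\le m\le nM$ and $\tail(m/2)\ge\delta$, then the capacity is
\[
\Theta\left(\max\left\{\frac Mm,\ \sqrt{\frac{M}{m\log n}}\right\}\right).
\]
\end{cor}

Corollary~\ref{cor:heavy} covers the heavy-tailed class of \cite{Jeon} and closes the gap between Theorems 1 and 2 of that paper. In Regime V it gives $\Theta(1)$. The bound $O(1/\log n)$ stated there for that regime counts one receiver per transmission, so it does not apply to the coded multicasting of \cite{JCM2}.

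\begin{cor}[Zipf popularity]\label{cor:zipf}
Let $p_f\propto f^{-\gamma}$, $m=\Theta(n^\alpha)$, and $M=\Theta(n^\beta)$, with fixed $\gamma\ge0$ and $\alpha>\beta\ge0$. Put $\bar m=\min\{m,nM\}$ and $\gamma_0=1+1/(1+\beta)$.
\begin{itemize}
\item[(a)] If $m\le(1-\delta)nM$ or $\gamma>\gamma_0$, then the capacity is $\Theta(\psi_n)$, where
\[
\psi_n=\begin{cases}
\sqrt{M/(m\log n)}&\text{for }\gamma<1,\\
\sqrt{(M\log n)/m}&\text{for }\gamma=1,\\
\min\{1,\ \bar m^{\gamma-3/2}\sqrt{M/\log n}\}&\text{for }1<\gamma<3/2,\\
1/\log^2n&\text{for }\gamma=3/2,\ \beta=0,\\
\log\log n/\log n&\text{for }\gamma>3/2,\ \beta=0,\\
1&\text{for }\gamma\ge3/2,\ \beta>0.
\end{cases}
\]
\item[(b)] If $m\ge(1+\delta)nM$ and $\gamma\le\gamma_0$, then the outage probability of every scheme is bounded away from zero.
\end{itemize}
\end{cor}

The remaining case, $m\sim nM$ with $\gamma\le\gamma_0$, is governed by Theorems~\ref{thm:ach} and~\ref{thm:conv} directly. Even the polynomial exponent can change there; see Example~\ref{ex:critical}.

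\textbf{Comparison with the results in \cite{Jeon}:} Theorem 3 of that paper treats Regime IV with $\gamma>1+1/\alpha$ and achieves $n^{-\frac12(\frac1{\gamma-1}-\beta)^+-o(1)}$. In this range $\alpha(3/2-\gamma)<\beta/2$, and $\gamma>2$ if $\beta=0$. By Corollary~\ref{cor:zipf}, the capacity is therefore $\Theta(1)$ for $\beta>0$ and $\Theta(\log\log n/\log n)$ for $\beta=0$ throughout the range. For fixed $M$ in Regime IV, the polynomial exponents in Corollary~\ref{cor:zipf} are those of the routing problem in \cite{GPT}. Theorem~\ref{thm:conv} shows that no code improves them.

The scheme of Theorem~\ref{thm:ach} splits files and multicasts. The last theorem uses neither technique.

\begin{theorem}\label{thm:whole}
Let $n$ be large, and let $M$ be an integer with $nM\ge72\,m_\epsilon\log n$. There is a decentralized placement of entire files, with each request served by unicast along a single path, such that
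\[
\PP\big(\tau_n\le C(\Phi(S)+\log n)\big)\ge1-\epsilon-1/n .
\]
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:whole}.
\end{IEEEproof}

The memory hypothesis holds with $\epsilon=0$ throughout Regimes IV and V. In these regimes, decentralized caching of entire files is thus order-optimal in the sense of \cite{Jeon} for every popularity distribution. It is optimal within a constant factor whenever the capacity is $O(1/\log n)$.

\section{Universally Achievable Throughput}\label{sec:ach}

This section proves Theorem~\ref{thm:ach}.

\subsection{Cells and Local Multicasting}
Let $k$ be the power of two for which $g=n/k^2$ satisfies
\[
24\log n\le g<96\log n .
\]
Divide the unit square into $k\times k$ equal \emph{cells}. For a power of two $\ell\le k$, the \emph{dyadic squares} of side $\ell$ are the blocks in the natural partition of the grid into $\ell\times\ell$ arrays of cells. Call the layout \emph{regular} if each cell contains between $g/2$ and $2g$ nodes. By the Chernoff bound, regularity fails with probability at most $k^2(e^{-g/8}+e^{-g/3})\le n^{-2}$. In this section we condition on a regular layout and take $r=\sqrt5/k$.

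Delivery proceeds in stages. In a stage, finitely many packets are either broadcast inside a cell or forwarded along prescribed paths of edge-adjacent cells. The \emph{load} of a cell is the number of bits its nodes send, divided by $B$, in the limit $B\to\infty$. The following reduction is standard \cite{GK,Jeon}.

\begin{lemma}\label{lem:tdma}
A stage in which every cell has load at most $\Lambda$ takes time at most $C\Lambda$. All nodes in the cells on a path can hear its packet.
\end{lemma}
\begin{IEEEproof}
Color the cells periodically, with period $\lceil\sqrt5(1+\Delta)\rceil+3$ in each direction. Activate the colors in turn, with one sender per active cell. Each sender is then heard throughout its own cell and the four adjacent cells. To pipeline the paths, cut each packet into $b=\lceil\sqrt B\rceil$ pieces. In frame $i$, let the $j$th cell of a path send piece $i-j+1$. A frame takes $C\Lambda B/b+o(B/b)$ slots, and $b+k^2$ frames suffice.
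\end{IEEEproof}

We use Reed--Solomon codes. Let $D$ be a large multiple of $2nk^2$, and let $\mathbb F$ be a large field of characteristic two. Both are fixed before $B\to\infty$. View a file as a polynomial of degree less than $D$ whose coefficients are vectors over $\mathbb F$. A \emph{symbol} is its value at a point of $\mathbb F$ and has $B/D$ bits. Any $D$ symbols at distinct points determine the file.

The next lemma is a form of the decentralized scheme of \cite{JCM2}, which builds on \cite{MN2}.

\begin{lemma}\label{lem:mc}
Let $1/(4\log n)\le\mu\le1$. Any set of files has a decentralized placement, using at most $\mu B$ bits per file at each node, with the following property. With probability at least $1-n^{-2}$, all requests for these files can be served with load at most $9(1-\mu)/\mu$.
\end{lemma}
\begin{IEEEproof}
The case $\mu=1$ is trivial. Otherwise, encode each file into $\lfloor(2-\mu)D\rfloor$ fixed symbols, and let each node store a uniformly random set of $\lfloor\mu D\rfloor$ of them. Put $\theta=\mu/(2-\mu)$ and consider a cell with $s$ nodes. As $D\to\infty$, the fraction of a file's symbols held by exactly a given set of $j$ of these nodes converges in probability to $\theta^j(1-\theta)^{s-j}$.

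For a set $A$ of $j\ge2$ nodes of the cell and $v\in A$, let $V_{v,A}$ consist of the symbols of $W_{f_v}$ whose holders in the cell are exactly $A\setminus\{v\}$. It is empty if $f_v$ is outside the given set of files. Split $V_{v,A}$ into $j-1$ equal parts, one assigned to each holder. Each $u\in A$ broadcasts the XOR of its parts of $V_{v,A}$, $v\in A\setminus\{u\}$, padded with zeros. Each such $v$ knows all summands but its own. Hence every node obtains all symbols of its file that are stored in the cell.

Since $s-1\ge8\log n\ge1/\theta$, we have $(1-\theta)^{s-1}<1/2$. The limiting number of symbols obtained, divided by $D$, is therefore
\[
(2-\mu)\big(1-(1-\theta)^s\big)>(2-\mu)\Big(1-\frac{1-\theta}{2}\Big)=1 .
\]
The limiting load is at most
\[
(2-\mu)\sum_{j=2}^s\binom sj\frac{j}{j-1}\theta^{j-1}(1-\theta)^{s-j+1}\le\frac{2(2-\mu)(1-\theta)}{\theta}\le\frac{8(1-\mu)}{\mu}.
\]
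There are finitely many files and sets of nodes, so a large enough $D$ gives the claim.
\end{IEEEproof}

If $m_\epsilon\le2M$, apply Lemma~\ref{lem:mc} to the first $m_\epsilon$ files with $\mu=\min\{1,M/m_\epsilon\}$. All requests fall among these files with probability at least $1-\epsilon$, and the load is at most $18(1-M/m_\epsilon)^+\le18\tau^*$. This proves the theorem in that case. From now on $m_\epsilon>2M$, so it suffices to achieve the delivery time $C\Phi(S)$.

\subsection{File Placement Policy and Transmission Protocol}\label{subsec:protocol}
Choose $(N,q)$ with objective value at most $3\Phi(S)$ in \eqref{eq:Phi} and with
\begin{equation}\label{eq:Nsmall}
N\le(1+S)\log n .
\end{equation}
Such a pair exists. If a minimizer $(N,q)$ violates \eqref{eq:Nsmall}, replace it by $(0,q')$, where $q'_f=S/(2N)$ for $f\le N$ and $q'_f=q_f/2$ for $f>N$. Then
\[
\sum_{f\le N}\frac{p_f}{\sqrt{q'_f+p_f+1/n}}\le\min\left\{\sqrt{2N/S},\sqrt N\right\}\le\sqrt{\frac{3N}{1+S}} .
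\]
As $\log n<N/(1+S)$, the objective grows by a factor of at most three.

Write $x_f=q_f+p_f+1/n$. Among the files $f\le m_\epsilon$, call those with $f\le N$ \emph{head files} and the others \emph{tail files}. Files with $f>m_\epsilon$ are not stored.

\textbf{Decentralized file placement:} Each node stores the following.
\begin{itemize}
\item For every $f\le m_\epsilon$, it stores $D/n$ \emph{base symbols}.
\item For every tail file $f$, it stores $\lfloor q_fD/2\rfloor$ further symbols.
\item If $S\ge1$, it stores the head files as in Lemma~\ref{lem:mc}, with $\mu=\min\{1,S/(2N)\}$. This value is allowed by \eqref{eq:Nsmall}.
\end{itemize}
The memory used is at most $m_\epsilon/n+S/2+S/2=M$. In the first two items the evaluation points are independent and uniform. For a large field they are all distinct with probability at least $1-n^{-2}$, and we assume this. The base symbols then determine every retained file. Since $D\ge2n$, each node holds at least $D(q_f+1/n)/2$ symbols of each tail file $f$.

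The next lemma replicates a file during delivery, at no cost in cache memory.

\begin{lemma}[Spreading]\label{lem:spread}
Let $f\le m_\epsilon$ and let $\ell\le k$ be a power of two. With total load at most $8/\ell$ over two stages, all nodes of every cell $z$ can learn the base symbols of $W_f$ stored in the cells congruent to $z$ modulo $\ell$ in both coordinates.
\end{lemma}
\begin{IEEEproof}
A cell stores at most $2B/k^2$ bits of base symbols. First, send them in both directions along its row. This gives load at most $4/k$. Next, let cell $(a,b)$ send in both directions along its column the base symbols of the cells $(a',b)$ with $a'\equiv a\pmod\ell$. This packet has at most $2B/(k\ell)$ bits, so the load is at most $4/\ell$.
\end{IEEEproof}

For a tail file $f$, let $\ell_f$ be the minimum of $k$ and the smallest $\ell\in\{1,2,4,\dots\}$ with $g\ell^2x_f\ge8$. Then
\begin{equation}\label{eq:ell}
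\ell_f\le1+6/\sqrt{gx_f}.
\end{equation}

\textbf{Local multihop protocol:} There are three steps.

\emph{Step 1: head files.} If $S\ge1$, use Lemma~\ref{lem:mc}. If $S<1$, spread every head file with $\ell=1$. In both cases the time is at most $CN/(1+S)$.

\emph{Step 2: preparation.} For each tail file $f$, we give each cell a \emph{share} of at most $2B/\ell_f^2$ bits, so that the shares in any dyadic square of side $\ell_f$ determine $W_f$.
\begin{itemize}
\item If $\ell_f=k$, the share consists of the cell's base symbols.
\item If $\ell_f<k$ and $p_f\le x_f/2$, the cell already holds at least $gDx_f/8\ge D/\ell_f^2$ symbols. Take $D/\ell_f^2$ of them.
\item If $\ell_f<k$ and $p_f>x_f/2$, take the symbols supplied by Lemma~\ref{lem:spread} with $\ell=\ell_f$. The load is at most $8/\ell_f\le\sqrt{8gx_f}\le6\sqrt g\,p_f/\sqrt{x_f}$.
\end{itemize}
The step takes time at most $C\sqrt g\sum_{f>N}p_f/\sqrt{x_f}$.

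\emph{Step 3: gathering.} Suppose that a node in cell $z_0$ requests a tail file $f$. Let $Q$ be the dyadic square of side $\ell_f$ containing $z_0$. Each cell $z'$ of $Q$ sends its share to this node, along a simple path of cells whose closures meet the segment joining the centers of $z'$ and $z_0$.

\subsection{Achievable Throughput}
It remains to bound the load of Step 3.

\begin{lemma}\label{lem:load}
With probability at least $1-n^{-2}$, the load of every cell in Step 3 is at most
\[
C\left(\frac{g}{\log(e/\tail(N))}+\sqrt g\sum_{f>N}\frac{p_f}{\sqrt{x_f}}\right).
\]
\end{lemma}
\begin{IEEEproof}
We may assume $\tail(N)>0$. Identify cells with their centers and measure distances in cell widths. Consider one request from $z_0$, with square $Q$ of side $\ell$. Let $z\in Q$ be at Euclidean distance $d\ge1$ from $z_0$. If the path from $z'$ visits $z$, its segment passes within $1/\sqrt2$ of $z$. Since $|z'-z_0|\le\sqrt2\ell$, the point $z'$ then lies within $\ell/d$ of the line through $z_0$ and $z$. At most $\ell(2\sqrt2\ell/d+1)\le5\ell^2/d$ cells of $Q$ do so. The request therefore loads $z$ by at most $10/d$, and it loads $z_0$ by at most $2$.

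Fix $z$, and let $d_u$ be its maximum-norm distance from the cell of $u$. The load of $z$ is at most $20X$, where
\begin{equation}\label{eq:xi}
X=\sum_u\xi_u,\qquad\xi_u=\frac{\one\{f_u\text{ is a tail file and }d_u<\ell_{f_u}\}}{1+d_u}.
\end{equation}
The $\xi_u$ are independent. At most $8(1+d)$ cells are at maximum-norm distance $d$ from $z$, so \eqref{eq:ell} gives
\[
\EE X\le16g\sum_{N<f\le m_\epsilon}p_f\ell_f\le16g\tail(N)+96\sqrt g\sum_{f>N}\frac{p_f}{\sqrt{x_f}} .
\]
Put $\theta=\frac12\log(e/\tail(N))$. If $1+d_u\ge\theta$, then $e^{\theta\xi_u}-1\le2\theta\xi_u$. There are at most $8g\theta^2$ other nodes, and each has $\EE e^{\theta\xi_u}-1\le\tail(N)e^\theta=e^{1-\theta}$. Hence
\[
\log\EE e^{\theta X}\le2\theta\,\EE X+8g\theta^2e^{1-\theta}\le2\theta\,\EE X+12g .
\]
By Markov's inequality, $\PP(X>2\EE X+13g/\theta)\le e^{-g}$. Take a union bound over the cells, and use
\begin{equation}\label{eq:xlog}
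x\le1/\log(e/x)\qquad(0<x\le1)
\end{equation}
to absorb the term $g\tail(N)$.
\end{IEEEproof}

The three steps take time at most $C\Phi(S)$. They serve every node unless a file $f>m_\epsilon$ is requested, which has probability at most $\epsilon$. The other excluded events have total probability at most $4n^{-2}\le1/n$. This proves Theorem~\ref{thm:ach}.

\section{Converse}\label{sec:conv}

This section proves Theorem~\ref{thm:conv}. Its hypotheses weaken as $\delta$ decreases, so we assume $\delta\le1/20$. Suppose that a scheme satisfies
\begin{equation}\label{eq:hyp}
\PP(\tau_n<t)>1-\epsilon+1/n
\end{equation}
for some finite $t$. It suffices to show that $S\ge0$ and $t\ge c\tau^*$.

We keep the cells of Section~\ref{sec:ach}. By averaging, we can fix a regular layout and a realization of the scheme's randomness for which the set $\Gc$ of demand vectors with $\tau_n<t$ satisfies
\begin{equation}\label{eq:good}
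\PP(\fsf\in\Gc)\ge1-\epsilon\ge1/n .
\end{equation}
All entropies below are over the files, with $\fsf$ fixed. We let $B\to\infty$ along a subsequence on which all joint entropies of caches and files, divided by $B$, converge.

\subsection{Memory Constraints}

\begin{lemma}\label{lem:basic}
For any range, $S\ge0$ and $t\ge1-M/m_\epsilon$. Moreover, every set $\mathcal J$ of files satisfies
\begin{equation}\label{eq:retain}
H(Z_\Uc\mid W_{\mathcal J})\ge(m_\epsilon-|\mathcal J|)B-o(B).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\mathcal A_u=\{f_u:\fsf\in\Gc\}$. Then $\prod_u\PP(f_u\in\mathcal A_u)\ge1-\epsilon$, so some $u$ has $\PP(f_u\in\mathcal A_u)^n\ge1-\epsilon$. By \eqref{eq:meps}, $|\mathcal A_u|\ge m_\epsilon$. All transmissions are functions of $Z_\Uc$, so Fano's inequality gives $H(W_f\mid Z_\Uc)=o(B)$ for $f\in\mathcal A_u$. This implies \eqref{eq:retain}, and $\mathcal J=\emptyset$ gives $S\ge0$.

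Now take $m_\epsilon$ vectors in $\Gc$ with distinct values of $f_u$. Node $u$ hears at most $tB$ bits under each of them. These bits and $Z_u$ suffice to decode $m_\epsilon$ files, so $m_\epsilon\le M+m_\epsilon t$.
\end{IEEEproof}

In view of this lemma, it is enough to prove
\begin{equation}\label{eq:goal}
\Phi(S)\le C(1+t).
\end{equation}
Indeed, $(1-M/m_\epsilon)^+\le\min\{1,t\}$, so \eqref{eq:goal} gives $\tau^*\le2Ct$.

Let $\Ic$ be a set of files. For $f\in\Ic$ and $A\subseteq\Uc$, write $W_{<f}=(W_j:j\in\Ic,\ j<f)$ and
\[
y_{A,f}=\lim_{B\to\infty}\frac1B\,I(W_f;Z_A\mid W_{<f})\in[0,1].
\]
Since the files are independent, $H(W_f\mid Z_A,W_{<f})=(1-y_{A,f})B+o(B)$. The number $y_{A,f}$ plays the role of the fraction of file $f$ cached in $A$, even if the caches mix different files.

\begin{lemma}\label{lem:memory}
Let $\Pc_f$, $f\in\Ic$, be partitions of $\Uc$ such that $\Pc_f$ refines $\Pc_{f'}$ whenever $f<f'$. If the weights $w_f\in[0,w]$ are nonincreasing in $f$, then
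\[
\sum_{f\in\Ic}w_f\sum_{A\in\Pc_f}y_{A,f}\le nSw+\sum_{f\in\Ic}w_f .
\]
\end{lemma}
\begin{IEEEproof}
Relabel $\Ic$ as $1,2,\dots$, and put $E_f=\sum_{A\in\Pc_f}H(Z_A\mid W_{<f})$. Then $E_1\le nMB$, and
\[
E_f-\sum_{A\in\Pc_f}I(W_f;Z_A\mid W_{<f})=\sum_{A\in\Pc_f}H(Z_A\mid W_{<f},W_f).
\]
By subadditivity, the right side is at least $E_{f+1}$, and also at least $H(Z_\Uc\mid W_{<f},W_f)$. Telescoping up to $K$ and using \eqref{eq:retain}, we obtain
\[
\sum_{f\le K}\sum_{A\in\Pc_f}y_{A,f}\le nM-(m_\epsilon-K)=nS+K .
\]
Multiply by $w_K-w_{K+1}$, where $w_{|\Ic|+1}=0$, and sum over $K$.
\end{IEEEproof}

\subsection{Local Congestion}
Until Section~\ref{subsec:short}, assume $r\ge\delta\sqrt{\log n/n}$, so that $1/k\le10r/\delta$. Call a transmission \emph{useful} if some other node hears it. Two useful senders in the same slot are at least $\Delta r$ apart, by the triangle inequality. Discs of radius $\Delta r/2$ around them have disjoint interiors. Comparing areas shows that, in each slot, at most
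\[
\kappa=\left(\frac{2+20/\delta+\Delta}{\Delta}\right)^2
\]
useful senders lie within distance $r$ of any given cell. In particular, for $\fsf\in\Gc$ and large $B$, the nodes of a cell together hear at most $\kappa tB$ transmissions.

\begin{lemma}\label{lem:local}
Let $s=\lfloor2\kappa t\rfloor+1$. There is an integer $0\le N\le m$ with
\[
\frac{N}{1+S}\le33s\qquad\text{and}\qquad\frac{\log n}{\log(e/\tail(N))}\le2s .
\]
\end{lemma}
\begin{IEEEproof}
If $s>\log n$, take $N=0$. Otherwise take $N=\min\{m,\lceil32s(1+S)\rceil\}$. Only the second inequality needs proof. We may assume $\tail(N)>0$, so that $N\ge32s(1+S)$.

Form $G\ge n/(2s)\ge16$ disjoint groups of $s$ nodes, each group inside one cell. Let $\Ic$ be the whole library, $w_f=\min\{p_f,p_N\}$, and $\bar w=\sum_fw_f=Np_N+\tail(N)$. Apply Lemma~\ref{lem:memory} with every $\Pc_f$ consisting of the groups and the leftover nodes. This gives
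\[
\frac1G\sum_{\text{groups }A}\ \sum_fw_fy_{A,f}\le2sSp_N+\frac{\bar w}{G}\le\frac{\bar w}8 .
\]
So at least $G/2$ groups $A$ have $\sum_fw_fy_{A,f}\le\bar w/4$. For such a group, the set $\mathcal H_A=\{f:y_{A,f}\le1/2\}$ has weight at least $\bar w/2$. After any $s$ files are removed from it, its request probability is still at least
\[
\bar w/2-sp_N\ge15\bar w/32\ge\tail(N)/e .
\]
Hence, with probability at least $(\tail(N)/e)^s$, the nodes of $A$ request $s$ distinct files of $\mathcal H_A$.

No such demand vector lies in $\Gc$. Otherwise Fano's inequality and the chain rule would give
\[
\kappa tB+o(B)\ge H\big((W_{f_u})_{u\in A}\mid Z_A\big)\ge\sum_{u\in A}H(W_{f_u}\mid Z_A,W_{<f_u})\ge\frac{sB}2-o(B),
\]
contrary to $s>2\kappa t$. Different groups make independent requests, so \eqref{eq:good} yields
\[
\frac1n\le\exp\Big(-\frac G2\big(\tail(N)/e\big)^s\Big).
\]
Thus $(e/\tail(N))^s\ge G/(2\log n)\ge\sqrt n$, which is the claim.
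\end{IEEEproof}

\subsection{A Multiscale Cut-Set Bound}
We first replace the wireless protocol by a wired one. Regard each cell as a single party that holds the caches of its nodes. Go through the slots in order. For each useful transmission, the closed cells within distance $r$ of the sender form an edge-connected set. Pass the bit along a spanning tree of this set, starting from the sender's cell. Every cell then knows everything that its nodes know, and it receives at most $\kappa$ bits per slot.

For each $\fsf\in\Gc$, this produces a sequence $Y_1,Y_2,\dots$ of at most $\kappa k^2tB$ one-bit messages between adjacent cells. The sender and receiver of each message do not depend on the files. Each message is a function of the sender's caches and of the messages it received earlier. At the end, every cell can decode the files requested in it.

Label the cells by the torus $\mathbb Z_k^2$; no message uses a wrap-around edge. For a power of two $\ell\le k/2$, let $\Qc_\ell$ be the family of all $k^2$ translates of $\{0,\dots,\ell-1\}^2$. We identify a square with the set of nodes in it, and say that it \emph{requests} $f$ if one of these nodes does.

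\begin{lemma}\label{lem:cut}
Let $\ell_f\le k/2$, $f\in\Ic$, be powers of two that are nondecreasing in $f$. Define
\[
X(\fsf)=\sum_{f\in\Ic}\frac1{\ell_f}\sum_{Q\in\Qc_{\ell_f}}\one\{Q\text{ requests }f\}\,(1-y_{Q,f}).
\]
Then $X(\fsf)\le\kappa k^2t$ for every $\fsf\in\Gc$.
\end{lemma}
\begin{IEEEproof}
Let $V_Q^i$ consist of $Z_Q$ and of those messages among $Y_1,\dots,Y_{i-1}$ that are received in $Q$. Note that $V_Q^i$ is part of $V_{Q'}^i$ when $Q\subseteq Q'$. Say that $Y_i$ \emph{enters} $Q$ if its receiver is in $Q$ and its sender is not. A message with both ends in $Q$ is a function of $V_Q^i$. Hence, if $Q$ requests $f$, Fano's inequality and the chain rule give
\[
(1-y_{Q,f})B-o(B)\le\sum_{i:\,Y_i\text{ enters }Q}I(W_f;Y_i\mid V_Q^i,W_{<f}).
\]
(This message-by-message expansion is familiar from information complexity \cite{BBCR}.) Summing, and adding nonnegative terms for the squares that do not request $f$, we get
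\begin{equation}\label{eq:charge}
X(\fsf)B-o(B)\le\sum_i\Bigg[\sum_{f\in\Ic}\frac1{\ell_f}\sum_{\substack{Q\in\Qc_{\ell_f}\\Y_i\text{ enters }Q}}I(W_f;Y_i\mid V_Q^i,W_{<f})\Bigg].
\end{equation}
It remains to show that each bracket is at most one.

Fix $i$, and choose coordinates in which $Y_i$ goes from $(-1,0)$ to $(0,0)$. It enters exactly $\ell$ squares of $\Qc_\ell$. They are the sets $\{0,\dots,\ell-1\}\times J$, where $J$ is a cyclic interval of length $\ell$ containing $0$. Draw $\sigma$ uniformly from $\mathbb Z_k$. Partition $\mathbb Z_k$ into consecutive intervals of length $\ell$ starting at $\sigma$, and let $J_\ell$ be the interval containing $0$. Put $Q_f=\{0,\dots,\ell_f-1\}\times J_{\ell_f}$.

Each $Q_f$ is uniform among the $\ell_f$ squares entered by $Y_i$. So the bracket is the average over $\sigma$ of
\begin{equation}\label{eq:telescope}
\sum_{f\in\Ic}\Big(H(Y_i\mid V_{Q_f}^i,W_{<f})-H(Y_i\mid V_{Q_f}^i,W_{<f},W_f)\Big).
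\end{equation}
If $f'$ is the successor of $f$ in $\Ic$, then $\ell_f$ divides $\ell_{f'}$, and therefore $Q_f\subseteq Q_{f'}$. Since conditioning reduces entropy,
\[
H(Y_i\mid V_{Q_{f'}}^i,W_{<f'})\le H(Y_i\mid V_{Q_f}^i,W_{<f},W_f).
\]
Thus \eqref{eq:telescope} telescopes to at most $H(Y_i)\le1$. There are at most $\kappa k^2tB$ messages, so the lemma follows from \eqref{eq:charge}.
\end{IEEEproof}

The memory constraint has a matching form. For $\ell_f$ as in Lemma~\ref{lem:cut}, put $y_f=k^{-2}\sum_{Q\in\Qc_{\ell_f}}y_{Q,f}$. Shift the dyadic partitions by one common uniform element of $\mathbb Z_k^2$. They remain nested, and each $Q\in\Qc_\ell$ occurs with probability $1/\ell^2$. Averaging Lemma~\ref{lem:memory} over the shift and dividing by $n=gk^2$ gives
\begin{equation}\label{eq:avgmem}
\sum_{f\in\Ic}\frac{w_fy_f}{g\ell_f^2}\le Sw+\frac1n\sum_{f\in\Ic}w_f
\end{equation}
for all nonincreasing weights $w_f\in[0,w]$.

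\subsection{Choice of the Scales}
Take $N$ from Lemma~\ref{lem:local}. The first three terms of \eqref{eq:Phi} are then at most $C(1+t)$. By \eqref{eq:xlog}, also
\begin{equation}\label{eq:gF}
g\tail(N)\le C(1+t).
\end{equation}
We now bound the fourth term. Files of probability zero can be ignored, and we may assume $\tail(N)>0$. By continuity there is $\nu>0$ for which the numbers
\[
q_f=\big(\nu p_f^{2/3}-\max\{p_f,1/n\}\big)^+,\qquad f>N,
\]
sum to $S$. In this subsection, put
\[
x_f=\max\{\nu p_f^{2/3},\,p_f,\,1/n\},\qquad R=\sum_{f>N}\frac{p_f}{\sqrt{x_f}} .
\]
Since $x_f\le q_f+p_f+1/n$, the bound \eqref{eq:goal} will follow from $\sqrt gR\le C(1+t)$.

Let $\Ic=\{f>N:gx_f\le1/16\}$. For $f\in\Ic$, let $\ell_f$ be the power of two with
\begin{equation}\label{eq:scale}
1/64<g\ell_f^2x_f\le1/16 .
\end{equation}
These sides are nondecreasing in $f$, and $\ell_f\le k/4$ because $x_f\ge1/n$. The next lemma says that, at these scales, the caches can supply only a small part of the demand.

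\begin{lemma}\label{lem:dual}
With these choices, $\sum_{f\in\Ic}y_fp_f/\sqrt{x_f}\le R/8$.
\end{lemma}
\begin{IEEEproof}
Use \eqref{eq:avgmem} with $w=\nu^{-3/2}$ and the nonincreasing weights
\[
w_f=\min\{\nu^{-3/2},\ \sqrt n,\ n^{3/2}p_f\}.
\]
The definition of $x_f$ gives $w_f\ge p_fx_f^{-3/2}$. By \eqref{eq:scale}, the left side of \eqref{eq:avgmem} is therefore at least $16\sum_{f\in\Ic}y_fp_f/\sqrt{x_f}$. We show that each term on the right side is at most $R$.

If $q_f>0$, then $x_f=\nu p_f^{2/3}\ge q_f$, so $p_f/\sqrt{x_f}=\nu^{-3/2}x_f\ge wq_f$. Summing gives $Sw\le R$.

Next, according as $x_f$ equals $\nu p_f^{2/3}$, $p_f$, or $1/n$, the ratio $p_f/\sqrt{x_f}$ equals $\nu^{-3/2}x_f$, $\sqrt{x_f}$, or $\sqrt n\,p_f$. As $x_f\ge1/n$, it is at least $w_f/n$ in every case. Hence $\frac1n\sum_{f\in\Ic}w_f\le R$.
\end{IEEEproof}

A square in $\Qc_{\ell_f}$ has at least $g\ell_f^2/2$ nodes, and $g\ell_f^2p_f\le1/16$. It therefore requests $f$ with probability at least $g\ell_f^2p_f/4$. Also, the files $f>N$ outside $\Ic$ satisfy $p_f/\sqrt{x_f}\le4\sqrt g\,p_f$. Take the expectation of $X$ over all demand vectors. By \eqref{eq:scale} and Lemma~\ref{lem:dual},
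\begin{align}
\frac{\EE X}{k^2}\ge\frac14\sum_{f\in\Ic}g\ell_fp_f(1-y_f)
&\ge\frac{\sqrt g}{32}\sum_{f\in\Ic}\frac{p_f}{\sqrt{x_f}}(1-y_f)\nonumber\\
&\ge\frac1{32}\Big(\frac78\sqrt gR-4g\tail(N)\Big).\label{eq:EX}
\end{align}

To pass from this expectation to a vector in $\Gc$, we use the following inequality for self-bounding functions \cite[Theorem~6.12]{BLM}. Let $\zeta\ge0$ be a function of independent variables. For each $u$, let $\zeta_u$ be a function of all of them except the $u$th. If $0\le\zeta-\zeta_u\le1$ for all $u$ and $\sum_u(\zeta-\zeta_u)\le\zeta$, then $\PP(\zeta\le\EE\zeta/2)\le e^{-\EE\zeta/8}$.

Take $\zeta=X/k$, and obtain $\zeta_u$ by ignoring the request of node $u$. A node lies in $\ell^2$ squares of $\Qc_\ell$, so ignoring a request for $f$ lowers $X$ by at most $\ell_f\le k$. Each term of $X$ is lost for at most one $u$. The inequality therefore applies. If $\EE X\ge k^2$, then
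\[
\PP(X\le\EE X/2)\le e^{-k/8}<1/n ,
\]
and by \eqref{eq:good} some $\fsf\in\Gc$ has $X(\fsf)>\EE X/2$. Lemma~\ref{lem:cut} thus gives $\EE X/k^2\le\max\{1,2\kappa t\}$ in all cases. Together with \eqref{eq:gF} and \eqref{eq:EX}, this yields $\sqrt gR\le C(1+t)$. Theorem~\ref{thm:conv} is proved for $r\ge\delta\sqrt{\log n/n}$.

\subsection{Shorter Transmission Ranges}\label{subsec:short}
Now let $r<\delta\sqrt{\log n/n}$. The case $S<0$ is covered by Lemma~\ref{lem:basic}.

Suppose that $\tail(M)\ge n^{-1+\delta}$. Divide the unit square into $b^2$ equal boxes, where $b=\lfloor\sqrt{n/\log n}/(3\delta)\rfloor$. Then $\lambda=n/b^2\le(\delta/2)\log n$. A node that is alone in its box and lies in the central ninth of the box hears nobody. For a Poisson process of intensity $n$, the boxes contain such a node independently, each with probability $\lambda e^{-\lambda}/9$. The expected number of these nodes is at least $n^{1-\delta/2}/9$. The process has exactly $n$ points with probability at least $1/(e\sqrt n)$. By the Chernoff bound, our layout therefore has at least $n^{1-\delta/2}/18$ isolated nodes, except with probability at most $e\sqrt n\exp(-n^{1-\delta/2}/72)$.

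An isolated node can decode at most $M$ different files, so it fails with probability at least $\tail(M)$. Hence
\[
\PP(\tau_n<\infty)\le e\sqrt n\exp(-n^{1-\delta/2}/72)+\exp(-n^{\delta/2}/18)\le1/n ,
\]
which contradicts \eqref{eq:hyp}.

Suppose instead that $\tail(M)<n^{-1+\delta}$ and $S\ge\delta M$. Taking $N=\min\{m,\lfloor M\rfloor\}$ and $q=0$ gives $\Phi(S)\le4+1/\delta$, so \eqref{eq:goal} holds. This completes the proof of Theorem~\ref{thm:conv}.

\begin{example}[The range condition cannot simply be removed]\label{ex:short}
Fix a large constant $b$ and let $n\to\infty$. Take $M=n$, $m=\lfloor(1-1/b)nM\rfloor$, and $\epsilon=1/b$. Let $M$ popular files share the probability $1-1/n$ equally, and let the remaining rare files share $1/n$ equally. Then $\tail(m_\epsilon)\le2/(bn)$, so $m-m_\epsilon\le2m/b$ and $S\le4M/b$. Considering $N\ge M/2$ and $N<M/2$ in \eqref{eq:Phi} gives $\tau^*\ge cb$.

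We use a known fact on the graph that joins nodes within distance $r$. If $nr^2\ge\lambda$ for a large constant $\lambda$, then for large $n$ the expected fraction of nodes outside its largest component is at most $e^{-\lambda}$; see \cite{Pen91} and \cite[Chs.~10--11]{Pen03}.

Use smaller cells, with $g=n/k^2$ between $A\log b$ and $4A\log b$ for a large absolute constant $A$, and take $r=\sqrt5/k$. Group the cells into dyadic squares of the least side $\ell$ with $g\ell^2\ge4b$. Call a node exceptional if it is outside the largest component, or if its square has a cell whose node count is outside $[g/2,2g]$. In each square, all nodes or none are exceptional. The expected fraction of exceptional nodes is at most $b^{-3}$. So the fraction is at most $1/(4b)$ with probability at least $1-4b^{-2}$.

Exceptional nodes store the popular files. Every other square divides each popular file equally among its cells, which takes at most $M/(2b)$ of each cache. The remaining memory suffices to store each rare file at a nonexceptional node. Popular requests are served as in Step 3 of Section~\ref{subsec:protocol}; by \eqref{eq:xi}, this takes time $O(g\ell)=O(\sqrt{b\log b})$. A rare request of a nonexceptional node is served along a shortest path in time $O(1)$, because such a path has $O(1)$ nodes in any interference disc. With overall probability at least $1-1/(2b)$, the placement succeeds, there are at most $3\log b$ rare requests, and none comes from an exceptional node. Hence $\PP(\tau_n\le C\sqrt{b\log b})\ge1-\epsilon/2$, although $\tau^*\ge cb$.\hfill$\lozenge$
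\end{example}

\section{Explicit Throughput Scaling Laws}\label{sec:eval}

This section proves the corollaries. We first restate the converse in the form of Definition~\ref{def:cap}. Take $\epsilon=1-1/n$, so that $\tail(m_\epsilon)\le(\log n)/n$. If $m_\epsilon\le2M$, the choice $N=m_\epsilon$, $q=0$ gives $\Phi(S)\le8$. Otherwise $\tau^*\ge\Phi(S)/2$. Therefore, whenever $S\ge0$ and Theorem~\ref{thm:conv} applies,
\begin{equation}\label{eq:whp}
\min\{T_n,1\}\le C/\Phi(S)\quad\text{with probability at least }1-2/n .
\end{equation}

\begin{lemma}\label{lem:psi}
Let $M\ge1$ and $0\le S\le M$. Then $\Psi\le2\Phi(S)$. If $S\ge\delta M$, then also $\Phi(S)\le\Psi/\delta+\sqrt{n\log n}\,\tail(nM)$.
\end{lemma}
\begin{IEEEproof}
For feasible $q$, the numbers $x_f=q_f+p_f+1/n$ satisfy $\sum_{f\le nM}x_f\le3M$. H\"older's inequality gives
\[
\Gamma(N)^{3/2}\le\sqrt{3M}\sum_{f>N}\frac{p_f}{\sqrt{x_f}} .
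\]
As $1+S\le2M$, the first claim follows. For the second, take $q_f=Sp_f^{2/3}/\Gamma(N)$ for $N<f\le nM$ with $p_f>0$, and $q_f=0$ otherwise.
\end{IEEEproof}

\subsection{Arbitrary and Heavy-Tailed Popularity}
\begin{IEEEproof}[Proof of Corollary~\ref{cor:gen}]
Use Theorem~\ref{thm:ach} with $\epsilon=n\tail((1-\delta)nM)\to0$, and use \eqref{eq:whp} for the converse. For both values of $\epsilon$ we have $m_\epsilon\le(1-\delta)nM$, so $S\ge\delta M$. Hence Theorem~\ref{thm:conv} applies to every range, and $\Phi(S)=\Theta(\Psi)$ by Lemma~\ref{lem:psi}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:heavy}]
For achievability take $\epsilon=0$, so that $S\ge M-m/n$. If $m/M\ge\log n$, choose $N=0$ and $q_f=S/m$. Then $q_f+1/n\ge M/m$ and $\Phi(S)\le3\sqrt{(m/M)\log n}$. If $m/M<\log n$, then $S\ge M/2$, and $N=m$ gives $\Phi(S)\le3m/M$.

The converse is trivial if $m<2M$. Otherwise $\tail(M)\ge\delta$, so \eqref{eq:whp} holds for every range. By Lemma~\ref{lem:psi}, it suffices to bound $\Psi$ from below. If $N\ge m/2$, then $N/M\ge m/(2M)$. If $N<m/2$, then $\Gamma(N)\ge\delta(m/2)^{1/3}$, because $p_f\le2/m$ for $f>m/2$. Hence $\Psi\ge c\min\{m/M,\sqrt{(m/M)\log n}\}$.
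\end{IEEEproof}

\subsection{Zipf Popularity}
\begin{IEEEproof}[Proof of Corollary~\ref{cor:zipf}]
In part (b), $n\tail(nM)$ is bounded away from zero. Hence $S<0$ for some constant $\epsilon>0$, and Theorem~\ref{thm:conv} applies. In part (a), the hypothesis of Corollary~\ref{cor:gen} holds, and we evaluate $\Psi$. Note that $\bar m/M$ grows as a power of $n$. If $\gamma>1$ and $\beta>0$, the choice $N=\lceil M\rceil$ makes the first three terms of $\Psi$ bounded.

Let $\gamma<3/2$. For all $N\le\bar m/2$, the last term of $\Psi$ has order
\[
\Lambda=p_1\bar m^{3/2-\gamma}\sqrt{(\log n)/M}.
\]
Here $p_1$ has order $m^{\gamma-1}$, $1/\log n$, or $1$, according as $\gamma<1$, $\gamma=1$, or $\gamma>1$. For $N>\bar m/2$, the term $N/M$ has larger order than $\Lambda$. Thus $\Psi=\Omega(1+\Lambda)$. If $\gamma\le1$ or $\beta=0$, then $\Lambda$ grows as a power of $n$, and $N=0$ attains this order. Otherwise $N=\lceil M\rceil$ attains it.

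Let $\gamma\ge3/2$. Then $\Gamma(0)=O(\log n)$, so $\Psi=\Theta(1)$ if $\beta>0$. Now let $\beta=0$.
\begin{itemize}
\item For $\gamma=3/2$, we have $\Gamma(N)=\Theta(\log n)$ for all $N\le\log^2n$, while larger $N$ have $N/M=\Omega(\log^2n)$. Hence $\Psi=\Theta(\log^2n)$.
\item For $\gamma>3/2$, the last term is $O(\sqrt{\log n})$, and $N=\lceil\sqrt{\log n}\rceil$ gives $\Psi=O(\log n/\log\log n)$. The second term gives the matching lower bound when $N\ge\log n$, and the third term gives it when $N<\log n$.
\end{itemize}
\end{IEEEproof}

\begin{example}[No spare memory]\label{ex:critical}
Let $M$ be a fixed positive integer and $m=nM$, and let the Zipf exponent satisfy $1<\gamma\le3/2$. Then the capacity is $\Theta(n^{1/2-1/\gamma}/\sqrt{\log n})$.

For achievability take $\epsilon=0$, $N=0$, and $q=0$, and note that $\sum_f\min\{\sqrt{p_f},\sqrt n\,p_f\}=O(n^{1/\gamma-1/2})$. For the converse, \eqref{eq:whp} holds for every range because $\tail(M)=\Theta(1)$. Put $K=\lceil n^{1/\gamma}\rceil$. From $(m-m_\epsilon)p_m\le(\log n)/n$ we get $nS=O(n^{\gamma-1}\log n)=o(K)$. If $N\ge K$, the second term of \eqref{eq:Phi} is $\Omega(K)$. Otherwise, at least half of the files in $(K,2K]$ have $q_f\le1/n$. Each of them has $p_f=\Theta(1/n)$ and contributes $\Omega(n^{-1/2})$ to the sum in \eqref{eq:Phi}.\hfill$\lozenge$
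\end{example}

\section{Achievable Throughput With Entire Files}\label{sec:whole}

This section proves Theorem~\ref{thm:whole}. We use the cells and the range of Section~\ref{sec:ach} and condition on a regular layout.

\subsection{File Placement and Delivery}
Choose a distribution $\rho$ on $\{1,\dots,m_\epsilon\}$ with
\[
\rho_f\ge\tfrac13\max\left\{p_f^{2/3}/\Gamma(0),\ p_f,\ 1/m_\epsilon\right\}.
\]
This is possible because each of the three sequences sums to at most one. Each node stores $M$ independent draws from $\rho$.

The protocol uses only some of these copies. Each cell draws an independent Poisson number with mean $gM/8$ and marks that many of its draws, in a fixed order. A cell has at least $gM/2$ draws, so the probability that some cell runs short is at most $k^2e^{-gM/4}\le n^{-2}$. For the analysis, extend the draws of each cell to an infinite sequence; this changes nothing outside that event. The numbers of marked copies are then independent over cells and files, and Poisson with means $\lambda_f=gM\rho_f/8$.

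A file $f\le m_\epsilon$ has no marked copy with probability at most $\exp(-nM/(24m_\epsilon))\le n^{-3}$. So some node requests such a file with probability at most $n^{-2}$.

The \emph{route} of a cell $z_0$ for file $f$ is defined as follows. Take the smallest dyadic square that contains $z_0$ and a marked copy of $f$, and take the first cell in it with such a copy. The route follows the row of that cell and then the column of $z_0$. A file without marked copies has no routes. Each request is served separately along the route of its cell.

\subsection{Achievable Throughput}
Fix a cell $z$. Let $L_f$ be the number of cells whose route for $f$ visits $z$. These variables are independent over $f$. Let $Q_\ell$ be the dyadic square of side $\ell$ containing $z$. Let $\ell_f^*$ be the largest $\ell\ge2$ for which some quarter of $Q_\ell$ has no marked copy of $f$, or $\ell_f^*=1$ if there is no such $\ell$. By minimality of the squares that define the routes, every route for $f$ through $z$ lies in $Q_{\ell_f^*}$. In particular, $L_f\le1+L_f'$, where $L_f'=L_f\one\{\ell_f^*\ge2\}$.

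\begin{lemma}\label{lem:routes}
For every $f\le m_\epsilon$, we have $\EE\big[L_f'e^{\lambda_fL_f'/8}\big]\le C/\sqrt{\lambda_f}$.
\end{lemma}
\begin{IEEEproof}
Suppose $\ell_f^*=\ell\ge2$. Then $L_f\le\ell^2$. If the row of $z$ has no marked copy inside $Q_\ell$, only routes that end in the column of $z$ can visit $z$, so $L_f\le\ell$. A given quarter of $Q_\ell$ has no marked copy with probability $e^{-\lambda_f\ell^2/4}$. Conditionally on this, the row of $z$ has a marked copy inside $Q_\ell$ with probability at most $\lambda_f\ell$. Hence
\[
\EE\big[L_f'e^{\lambda_fL_f'/8}\big]\le\sum_{\ell=2,4,8,\dots}4(\ell+\lambda_f\ell^3)e^{-\lambda_f\ell^2/8}\le\frac{C}{\sqrt{\lambda_f}} .
\]
The last step holds because the sum of $(a+a^3)e^{-a^2/8}$ over any geometric sequence of ratio two is bounded by an absolute constant.
\end{IEEEproof}

Given the marked copies, the number of requests routed through $z$ is a sum of independent Bernoulli variables. Its mean is at most $2g+\Lambda$, where $\Lambda=2g\sum_fp_fL_f'$. We have $2gp_f/384\le\lambda_f/8$, and $e^a\le1+ae^a$ for $a\ge0$. Independence and Lemma~\ref{lem:routes} therefore give
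\[
\log\EE e^{\Lambda/384}\le C\sum_{f\le m_\epsilon}\frac{gp_f}{\sqrt{\lambda_f}}\le C\sqrt{\frac gM}\,\Gamma(0)^{3/2}.
\]
Apply Markov's inequality to $e^{\Lambda/384}$, and then the Chernoff bound to the requests. Except with probability $2e^{-g}$, the load of $z$ is at most
\[
C\left(g+\sqrt{g/M}\,\Gamma(0)^{3/2}\right).
\]
A union bound over the cells and Lemma~\ref{lem:tdma} give a delivery time of this order, with probability at least $1-\epsilon-1/n$.

Finally, let $N$ be a minimizer in \eqref{eq:Psi}. H\"older's inequality gives $\Gamma(0)\le N^{1/3}+\Gamma(N)$, so
\[
\sqrt{\frac{\log n}{M}}\,\Gamma(0)^{3/2}\le\sqrt2\left(\sqrt{\frac{N\log n}{M}}+\sqrt{\frac{\log n}{M}}\,\Gamma(N)^{3/2}\right)\le\sqrt2\,(\log n+\Psi).
\]
Since $\Psi\le2\Phi(S)$ by Lemma~\ref{lem:psi}, Theorem~\ref{thm:whole} follows.

\section{Concluding Remarks}\label{sec:conc}

Under the protocol model, the optimal delivery time of a connected multihop caching network is given by \eqref{eq:taustar} within a constant factor, for every popularity distribution. Centralized placement gains at most a constant factor over decentralized placement. With a logarithmic margin of memory and a capacity of order $1/\log n$ or less, coding and multicasting also gain at most a constant factor.

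Some questions remain. We did not optimize the constants or the number of pieces into which Theorem~\ref{thm:ach} splits a file. We also did not determine the optimum over disconnected networks in the corner illustrated by Example~\ref{ex:short}. Finally, Lemma~\ref{lem:cut} relies on noiseless local links. An analogue for Gaussian networks would be a natural step toward constant-gap results under a physical model.

\end{document}
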